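\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C} \nc{\Z}{\mathbb Z}
\nc{\bg}{\mathbf g} \nc{\bh}{\mathbf h} \nc{\bb}{\mathbf b} \nc{\bu}{\mathbf u}
\nc{\GG}{\mathbf G} \nc{\UU}{\mathbf U} \nc{\MM}{\mathbf M}
\nc{\CC}{\mathcal C} \nc{\DD}{\mathcal D}
\nc{\al}{\alpha} \nc{\la}{\lambda} \nc{\si}{\sigma} \nc{\vr}{\varrho}
\nc{\vp}{\varpi} \nc{\ol}{\overline} \nc{\Ad}{\operatorname{Ad}}
\nc{\st}{\mathrm{st}}

\begin{document}

\title[Rigidity of the difference Drinfeld--Sokolov reduction]{Drinfeld--Sokolov reduction for difference operators: rigidity and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the gauge covariant Poisson structures compatible with the
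difference Drinfeld--Sokolov reduction, with no ansatz for the
$r$--matrix or for the bracket. The group is any simply connected simple
group. The shift is either $z\mapsto qz$ on formal loops or the rotation
of a periodic lattice, and its order $N\le\infty$ is only required to be
at least $3$; this bound is sharp. If $N=\infty$, or if no eigenvalue of the
Coxeter element is an $N$th root of unity, the known reduced bracket is
the only one, up to normalization. In the remaining cases all solutions
are degenerate, and we show how to enlarge the gauge group so as to
restore the reduction.
\end{abstract}

\maketitle

\section{Introduction}

The Drinfeld--Sokolov reduction \cite{DS} produces the classical
$\mathcal W$--algebras from first order differential operators. Its
$q$--difference version was proposed by Frenkel, Reshetikhin and
Semenov-Tian-Shansky \cite{FRS}, in order to explain the deformed
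$\mathcal W$--algebras of \cite{FR}. Here the Poisson structure to be
reduced is not given in advance. One has to find it from three
requirements: the gauge action is Poisson, the unipotent subgroup is
admissible, and the constraints define a Poisson submanifold of the
quotient. Theorem~2 of \cite{FRS} solves this problem for $SL_2$ and
generic $q$, within the twisted brackets of \cite{STS} attached to the
$r$--matrices
\[
\sum_n E_n\otimes F_{-n}+\frac12\sum_n\phi_n\,H_n\otimes H_{-n}.
\]
The answer is $\phi_n=(1+q^n)^{-1}$. Semenov-Tian-Shansky and
Sevostyanov \cite{SS} extended it to all semisimple groups. They again
vary only the Cartan part of the $r$--matrix, and find that it has to be
the Cayley transform of the product of the shift and a Coxeter element.
On the lattice $\Z/N\Z$ they assume that $N$ is prime to the Coxeter
number. They expect that this assumption can be dropped, and leave the
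question open \cite[Sect.~2.4]{SS}.

The reduced algebra is by now well understood. Francone and Leclerc
\cite{FL} proved that the Miura transformation computes the
$q$--characters in the simply-laced case, and Zeitlin \cite{Z} treated
all types. The bracket in type $A$ and its differential limit are
studied in \cite{CS}, and other constructions of lattice
$\mathcal W$--algebras are given in \cite{M,IM}. As far as we know, the
uniqueness theorem itself has not been taken beyond \cite{SS}.

In this paper we solve the problem of \cite{FRS} without an ansatz, for
all simple groups, all $q\ne\pm1$ and all periods $N\ge3$. We start from
an arbitrary skew form $\vr$ on the gauge Lie algebra and an arbitrary
bivector field $\pi$ on the space of connections, and impose only the
first and the third requirement. We prove that $\pi$ is then a twisted
$r$--matrix bracket (Theorem~\ref{rigid}), and we determine exactly which
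$\vr$ occur (Theorem~\ref{rmat}). Admissibility turns out to be a
consequence, and neither the Jacobi identity nor the Yang--Baxter
equation is used. Theorem~\ref{rigid} is false for $SL_2$ on the lattice
with two sites.

The classification also answers the question of \cite{SS}. Let $N$ be
the order of the shift, and call the shift \emph{resonant} if $N$ is
finite and some eigenvalue of the Coxeter element is an $N$th root of
unity. If there is no resonance, the reduction exists and its result is
unique up to normalization. If there is one, no factorizable $r$--matrix
works, and the reduction has to be performed with respect to a larger
group. For $E_8$, for example, the bad periods are the multiples of $30$.

We use two known devices. One is the splitting of a covariant bivector
into an $r$--matrix term and an invariant term, as in the theory of
quasi-Poisson manifolds \cite{AKM}. The other is the gauge transformation
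which diagonalizes a Miura connection; formula \eqref{QQ} below is a form
of the $QQ$--relation of \cite{FKSZ}. The new point is that many Miura
connections have the same diagonal form. Comparing the constraints at all
of them gives a linear functional equation for $\pi$, which can be solved.

Sect.~2 fixes the notation and contains the computations with Miura
connections. The results are stated in Sect.~3. In Sect.~4 we determine
the $r$--matrix, and in Sect.~5 we prove the rigidity of the bracket.
Sect.~6 deals with the resonant case.

\section{Preliminaries}

\subsection{Difference rings}
Let $(R,\tau,\int)$ be one of the following:
\begin{itemize}
\item $R=\C((z))$, $(\tau f)(z)=f(qz)$ with $q\in\C^\times$, and $\int f$
is the constant term of $f$;
\item $R=\C^{\Z/N\Z}$, $(\tau f)_n=f_{n+1}$, and $\int f=\sum_n f_n$.
\end{itemize}
In both cases $N\le\infty$ denotes the order of $\tau$, and we assume
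$N\ge2$. We put $T=\tau^{-1}$, and $R_A=R\otimes_\C A$ for a commutative
$\C$--algebra $A$. Two facts will be used repeatedly. A nonzero
$\tau$--stable ideal of $R$ equals $R$. There is $\zeta\in R$ such that
$\tau\zeta-\zeta$ is invertible: take $\zeta=z$, or $\zeta_n=n$ for
$0\le n<N$.

A \emph{trace} is a $\tau$--invariant linear functional on $R$. On the
lattice, and for $N=\infty$, every trace is a multiple of $\int$. If $q$
is a root of unity, the continuous traces are $f\mapsto\int kf$ with
$k\in\C((z^N))$.

\begin{lem}\label{polar}
Let $N\ge3$ and $A=\C[t]/(t^k)$. If $A$--linear maps $\Phi,\Psi:R_A\to A$
satisfy $\Phi(u\cdot\tau u)=\Psi(u^2)$ for all invertible $u$, then
$\Phi=\Psi=0$.
\end{lem}

\begin{proof}
For any $u$, the element $u+c$ is invertible for all but finitely many
$c\in\C$. So the identity holds for all $u$, and by polarization
$\Phi(u\,\tau v+v\,\tau u)=2\Psi(uv)$. Taking $v=1$ gives
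$2\Psi=\Phi\circ(1+\tau)$. Substituting this back, we get
\[
\Phi\big((\tau u-u)(\tau v-v)\big)=0 .
\]
These products span $R$. On the lattice, the delta functions
$u=\delta_n$, $v=\delta_{n+1}$ give $-\delta_n$. For loops, $(\tau-1)R$
consists of the series having no terms $z^n$ with $q^n=1$. Since
$q^2\ne1$, we have $z(\tau-1)R+z^{-1}(\tau-1)R=R$, and it suffices to take
$v=z^{\pm1}$.
\end{proof}

\subsection{The constraint manifold}
Let $G$ be a simply connected simple complex group of rank $l$, with
opposite Borel subgroups $HU$ and $HU_-$. We denote the simple roots and
fundamental weights by $\al_j,\omega_j$, and put
$C_{kj}=\al_j(\al_k^\vee)$. Let $e_\gamma$ be root vectors, and let
$\varphi_j:SL_2\to G$ correspond to $\al_j$. Put
\[
s=s_1\cdots s_l,\qquad
s_j=\varphi_j\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M=UsU .
\]
The numbering of the simple roots is arbitrary. For $SL_n$ with the
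usual numbering, $M$ is the constraint manifold of \cite{FRS}.

Bold letters denote $R$--points: $\GG=G(R)$, $\MM=M(R)$,
$\bg=\bu_-\oplus\bh\oplus\bu$, $\bb=\bh\oplus\bu$,
$\bb_-=\bh\oplus\bu_-$. We write $\ol X$ for the $\bh$--component of
$X\in\bb$. We fix an invariant form $(\,,)$ on $\mathfrak g$, use it to
identify $\mathfrak h$ with $\mathfrak h^*$, extend it $R$--bilinearly, and
put $\langle\,,\rangle=\int(\,,)$.

The group $\GG$ acts on the space $\GG$ of connections by
$g\cdot L=\tau(g)Lg^{-1}$. The subgroup $\UU$ preserves $\MM$, and
$\MM/\UU$ is the reduced space; see \cite{SS,HL} for its cross-sections.
We regard $\xi\in\bg$ as the covector
$\delta L\mapsto\langle\xi,L^{-1}\delta L\rangle$ at $L$, and set
\[
\si=\si_L=T\circ\Ad L,\qquad Z=\si-1 .
\]
A gauge transformation $g$ sends $\xi$ to $\Ad g\,\xi$ and conjugates
$\si$ by $\Ad g$. The value of $\xi$ on the gauge vector field of
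$X\in\bg$ is $\langle X,Z\xi\rangle$. Hence at $L\in\MM$ the conormal
spaces to $\MM$ and to the $\UU$--orbit are, respectively,
\[
\CC_L=\{\nu\in\bb:\si\nu\in\bb\}\ \subset\ \DD_L=\{\xi\in\bg:Z\xi\in\bb\}.
\]
Let $\theta=Ts$, acting on $\bh$. We have
$\CC_s=\bh\oplus(\bu\cap\Ad s^{-1}\bu)$ and
$\CC_{usu'}=\Ad(u')^{-1}\CC_s$. Therefore
\begin{equation}\label{theta}
\nu\mapsto\ol\nu\ \text{ maps $\CC_L$ onto $\bh$, and }\
\ol{\si\nu}=\theta\ol\nu .
\end{equation}
The operator $(1-\theta)+s(T-1)=1-s$ is invertible, so
\begin{equation}\label{span}
\bh=(1-\theta)\bh+(T-1)\bh .
\end{equation}

The eigenvalues of $s$ on $\mathfrak h$ are roots of unity other than $1$.
Thus $1-\theta$ is bijective unless $\tau$ is resonant, and in the
resonant case it has a kernel. By the tables of exponents, a finite $N$
is resonant exactly in the following cases.
\[
\begin{array}{c|c|c|c|c|c|c}
A_l&B_l,\,C_l&D_l,\,E_7&E_6&E_8&F_4&G_2\\ \hline
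\gcd(N,l+1)>1&N/\gcd(N,l)\text{ even}&2\mid N&3\mid N&30\mid N&12\mid N&6\mid N
\end{array}
\]

\subsection{Miura connections}\label{miura}
For $Y\in H(R_A)$ and a weight $\mu$, let $Y^\mu$ be the value of $\mu$ on
$Y$, and let $Y_k=Y^{\omega_k}$. The Miura connection
\[
L(Y)=L_1\cdots L_l,\qquad
L_k=\varphi_k\begin{pmatrix}Y_k&0\\-1&Y_k^{-1}\end{pmatrix},
\]
lies in $M(R_A)$ and in $Y\cdot U_-(R_A)$. We call $Y$ \emph{regular} if
$\si_Y-1$ is bijective on every root space $R_Ae_\gamma$. A constant
$Y\in H$ is regular if no $Y^\gamma$ is an eigenvalue of $\tau$.

Fix $j$, put $\al=\al_j$, and let $E,F$ be the corresponding Chevalley
generators. In computations with a fixed $j$ we normalize the form by
$(\al,\al)=2$, so that $[E,F]=\al$ and $(E,F)=1$. Define
\[
\vp^+=\omega_j+\sum_{k<j}C_{kj}\omega_k,\qquad
\vp^-=\omega_j+\sum_{k>j}C_{kj}\omega_k .
\]
Then $\vp^++\vp^-=\al$ and $s\vp^+=-\vp^-$. Moving the torus factors of
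$L(Y)$ to the left, we see that
\begin{equation}\label{Fcoord}
\text{the $F$--component of $\log\big(Y^{-1}L(Y)\big)$ equals $-Y^{\vp^-}$.}
\end{equation}

\begin{lem}\label{covec}
Let $L=L(Y)$.

(1) For $w\in R_A$, the covector $\nu=w(\vp^+-Y^{-\vp^-}E)$ lies in
$\CC_L$, and
\[
Z\nu=-(1-\theta)(w\vp^+)+\big(wY^{-\vp^-}-T(wY^{\vp^+})\big)E .
\]

(2) If $Y$ is regular, then for every $y\in\bh$ there is $\xi\in y+\bu_-$
with $Z\xi=(T-1)y$. In particular, $\xi\in\DD_L$.
\end{lem}

\begin{proof}
(1) For $k\ne j$, $\Ad L_k$ multiplies $E$ by $Y_k^{C_{kj}}$. It fixes
$\vp^+$ if $k>j$, and it fixes $\vp^-$ if $k<j$. A computation with
$2\times2$ matrices gives $\Ad L_j(\vp^+-Y_j^{-1}E)=-\vp^--Y_jE$. Hence
$\Ad L\,\nu=-w(\vp^-+Y^{\vp^+}E)$.

(2) The operator $\si$ preserves $\bb_-$ and acts on $\bb_-/\bu_-$ as $T$.
On $\bu_-$, the operator $\si-1$ is triangular with respect to the height,
and its diagonal entries are bijective.
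\end{proof}

\section{Poisson structures}

\subsection{The problem}
Let $\vr$ be any skew $\C$--bilinear form on $\bg$. It defines the
multiplicative bracket
$\vr(\nabla\phi,\nabla\psi)-\vr(\nabla'\phi,\nabla'\psi)$ on the gauge
group, where $\nabla,\nabla'$ are the left and right gradients. On the
lattice every Poisson--Lie structure has this form, by Whitehead's lemma.
For loops we assume this form, as is done in \cite{FRS,SS}.

By a \emph{bivector field} $\pi$ on the space of connections we mean a
family of skew $A$--bilinear forms $\pi_L$ on $\bg\otimes A$, given for all
commutative $\C$--algebras $A$ and all $L\in G(R_A)$, and compatible with
homomorphisms of $A$. On the lattice this is an algebraic bivector field
on $G^N$. Every algebraic Poisson structure on the ind-scheme $G((z))$
gives such a family. As usual for schemes, identities are understood to
hold over all $A$.

The requirements of \cite[Sect.~4.1]{FRS} read as follows.

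\begin{itemize}
\item[(i)] The gauge action is Poisson. Equivalently, the bivector field
\[
P_L(\xi,\xi')=\pi_L(\xi,\xi')-\vr(Z\xi,Z\xi')
\]
is gauge invariant.
\item[(ii)] $\UU$ is admissible. By \cite[Sect.~4.4]{FRS} this holds if
$\bu^\perp$ is a subalgebra of $\bg^*$, that is, if the restriction of $\vr$
to $\bb\times\bb$ is $\bu$--invariant.
\item[(iii)] $\pi_L(\CC_L,\DD_L)=0$ for all $L\in\MM$.
\end{itemize}

The equivalence in (i) holds because the function $g\mapsto\phi(g\cdot L)$
has right gradient $Z\xi$ and left gradient $\Ad g\,Z\xi$, where $\xi$ is
the differential at $L$ of $\phi(g\,\cdot\,)$. Condition (iii) is the
geometric form of the Poisson ideal property used in
\cite[Sect.~4.4]{FRS} and \cite[Sect.~2.3]{SS}: Hamiltonian fields of
$\UU$--invariant functions are tangent to $\MM$. It allows one to define
the \emph{reduced bracket} as the form induced by $\pi_L$ on
$\DD_L/\CC_L$.

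\subsection{Twisted $r$--matrix brackets}
For a trace $\la$, put
\[
P^\la_L(\xi,\xi')=\la\big((\xi,\si\xi')-(\si\xi,\xi')\big),\qquad
\pi_{\vr,\la}(\xi,\xi')=\vr(Z\xi,Z\xi')+P^\la_L(\xi,\xi').
\]
The field $P^\la$ is gauge invariant, so $\pi_{\vr,\la}$ satisfies (i). If
$\la=\frac12\int$ and $r=\vr+\frac12\langle\,,\rangle$, then
\[
\pi_{\vr,\la}(\xi,\xi')=\vr(\xi,\xi')+\vr(\si\xi,\si\xi')
-r(\si\xi,\xi')+r(\si\xi',\xi).
\]
Up to conventions for the signs and the direction of the shift, this is
the twisted bracket used in \cite{FRS,SS}. Thus $\la$ is the symmetric
part of the $r$--matrix. The bracket satisfies the Jacobi identity when
$r$ is a $\tau$--invariant solution of the classical Yang--Baxter equation
\cite[\S3]{STS}.

Let $\bh_0=\ker(1-\theta)$ and $\bh_1=(1-\theta)\bh$. Then
$\bh=\bh_0\oplus\bh_1$ is an orthogonal decomposition, since either
$\bh_0=0$ and $\bh_1=\bh$, or $\theta$ has finite order. Let $K$ be
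$(1+\theta)(1-\theta)^{-1}$ on $\bh_1$ and $0$ on $\bh_0$. In terms of the
components along $\bu,\bh,\bu_-$, put
\begin{equation}\label{rst}
\vr^\st(X,X')=\tfrac12\langle X_+,X'_-\rangle-\tfrac12\langle X_-,X'_+\rangle
+\tfrac12\langle KX_0,X'_0\rangle .
\end{equation}
The operator $K$ is skew and commutes with $\tau$. Adding a skew Cartan
term preserves the Yang--Baxter equation (\cite{BD},
\cite[Sect.~5.1]{FRS}). So $\pi^\st=\pi_{\vr^\st,\frac12\int}$ is a Poisson
structure. In the non-resonant case it is the one found in \cite{FRS,SS}.

\subsection{The classification}

\begin{thm}\label{rigid}
Let $N\ge3$. If $(\vr,\pi)$ satisfies (i) and (iii), then there is a trace
$\la$ such that $\pi=\pi_{\vr,\la}$ at all points of $\GG$.
\end{thm}

\begin{thm}\label{rmat}
Let $N\ge2$ and let $\la$ be a trace. The bivector field $\pi_{\vr,\la}$
satisfies (iii) if and only if $\vr(\bu,\bb)=0$ and
\begin{equation}\label{cayley}
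\vr\big((1-\theta)x,y\big)=\la\big(((1+\theta)x,y)\big)
\qquad\text{for all } x,y\in\bh .
\end{equation}
If $\tau$ is not resonant, this determines $\vr$ on $\bb\times\bb$, and a
solution exists for every $\la$. If $\tau$ is resonant, a solution exists
only for $\la=0$.
\end{thm}

The reduced bracket involves only $\la$ and the restriction of $\vr$ to
$\bb\times\bb$. The two theorems therefore give the following.

\begin{cor}\label{main}
Let $N\ge3$, and let $(\vr,\pi)$ satisfy (i) and (iii). Then (ii) holds.

(1) If $\tau$ is not resonant, the reduced bracket is that of $\pi^\st$,
with $\frac12\int$ replaced by a trace $\la$. On the lattice, and for $q$
not a root of unity, it is a constant multiple of the reduced bracket of
$\pi^\st$.

(2) If $\tau$ is resonant, then $\pi(\xi,\xi')=\vr(Z\xi,Z\xi')$, and the
reduced bracket is $\vr(\ol{Z\xi},\ol{Z\xi'})$, where $\vr$ descends to a
skew form on $\bh/\bh_1$. For $SL_2$ on a lattice of even length it is zero.
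\end{cor}

For $SL_2$ we have $\theta=-T$. With $\la=\frac12\int$, formula
\eqref{cayley} says that $r(x,y)=\langle(1+T)^{-1}x,y\rangle$ on $\bh$, which
is the solution $\phi_n=(1+q^n)^{-1}$ of \cite{FRS}.

\begin{rem}
The values of $\vr$ outside $\bb\times\bb$ cannot be determined. Indeed, if
the first two terms of \eqref{rst} are formed with any other system of
positive roots, one gets a different $r$--matrix with the same restriction
to $\bb\times\bb$.\qed
\end{rem}

\section{The $r$--matrix}

In this section we prove Theorem~\ref{rmat}.

\subsection{Invariant forms on $\bb$}

\begin{lem}\label{inv}
Let $\delta$ be a $\bu$--invariant skew form on $\bb$. Then
$\delta(\bu,\bu)=0$, and there are linear functionals $\epsilon_\gamma$ on
$R$, $\gamma>0$, such that
$\delta(y,fe_\gamma)=\epsilon_\gamma(\gamma(y)f)$ for $y\in\bh$, $f\in R$.
Moreover, $\epsilon_\gamma=0$ unless $\gamma$ is simple.
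\end{lem}

\begin{proof}
Choose $y_0\in\mathfrak h$ with $\gamma(y_0)=1$. Invariance under
$fe_\gamma$, applied to the pair $(y_0,y)$, gives
$\delta(y,fe_\gamma)=\delta(y_0,\gamma(y)fe_\gamma)$. This defines
$\epsilon_\gamma$. Applied to the pair $(y,f'e_{\gamma'})$ with
$y\in\mathfrak h$, it gives
\[
\gamma(y)\,\delta(fe_\gamma,f'e_{\gamma'})
=\delta(y,ff'[e_\gamma,e_{\gamma'}]).
\]
If $\gamma+\gamma'$ is not a root, the right hand side is zero. If it is a
root, the right hand side is a nonzero multiple of
$(\gamma+\gamma')(y)\,\epsilon_{\gamma+\gamma'}(ff')$. As $\gamma$ and
$\gamma+\gamma'$ are linearly independent, both sides vanish. Finally, every
positive root which is not simple is a sum of two positive roots.
\end{proof}

\subsection{Proof of Theorem~\ref{rmat}}
Let $\nu\in\CC_L$ and $\xi\in\DD_L$. We have
\[
(\nu,\si\xi)-(\si\nu,\xi)=(\nu+\si\nu,Z\xi)+(1-T)(\nu,\xi),
\]
and $\la$ kills the last term. By \eqref{theta}, condition (iii) is
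therefore the following condition on the restriction $\delta$ of $\vr$ to
$\bb\times\bb$:
\begin{equation}\label{cond}
\delta(Z\nu,Z\xi)=-\la\big(((1+\theta)\ol\nu,\ol{Z\xi})\big)
\qquad(L\in\MM,\ \nu\in\CC_L,\ \xi\in\DD_L).
\end{equation}
Since $\ol{Z\nu}=(\theta-1)\ol\nu$, the conditions of the theorem are
sufficient. Conversely, let $\delta$ be a skew form on $\bb$ satisfying
\eqref{cond}.

\emph{Step 1.} We claim that for every $j$
\begin{equation}\label{step1}
\delta\big(Re_{\al_j},(T-1)\bh\big)=0 .
\end{equation}
Take a constant regular $Y$, and substitute into \eqref{cond} the covectors
of Lemma~\ref{covec}, with fixed $w$ and $y$. The only terms that depend on
$Y$ are
\[
Y^{-\vp^-}\delta\big(wE,(T-1)y\big)-Y^{\vp^+}\delta\big((Tw)E,(T-1)y\big).
\]
The functions $1,Y^{\vp^+},Y^{-\vp^-}$ are linearly independent on the
Zariski dense set of regular $Y\in H$. This proves \eqref{step1}.

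\emph{Step 2.} Suppose that $\delta$ is $\bu$--invariant. By \eqref{step1},
the functional $\epsilon_{\al_j}$ of Lemma~\ref{inv} vanishes on the ideal
generated by $(T-1)R$, so it is zero. Hence $\delta(\bu,\bb)=0$. In
\eqref{cond}, $\ol\nu$ is arbitrary. The element $\ol{Z\xi}$ can be any
element of $(1-\theta)\bh$, by \eqref{theta}, or of $(T-1)\bh$, by
Lemma~\ref{covec}(2). Now \eqref{span} gives \eqref{cayley}.

\emph{Step 3.} We show that $\delta$ is always $\bu$--invariant. The group
$\UU$ preserves $\MM$ and the right hand side of \eqref{cond}. So for
$X\in\bu$ the form $X\cdot\delta$ satisfies \eqref{cond} with $\la=0$, and so
do the iterated derivatives. The Lie algebra $\bu$ acts nilpotently on forms,
and it is generated by the elements $fe_{\al_j}$. If $\delta$ is not
invariant, we can therefore find a nonzero invariant form
$\delta'=X\cdot\delta''$, where $X=fe_{\al_j}$, and $\delta''$ is $\delta$ or one
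of its iterated derivatives.

Step 2, with $\la=0$, shows that $\delta'(\bu+(1-\theta)\bh,\bb)=0$. For
$k,k'\in(T-1)\bh$, Step 1 applied to $\delta''$ gives
\[
\delta'(k,k')=-\delta''([X,k],k')-\delta''(k,[X,k'])=0 .
\]
By \eqref{span}, $\delta'=0$. This contradiction proves the first assertion
of the theorem.

If $\tau$ is not resonant, the unique solution of \eqref{cayley} is
$\vr(x,y)=\la((Kx,y))$. It is skew because $\theta$ preserves the form
$\la((\,,))$. If $\tau$ is resonant, take a nonzero $x\in\bh_0$. By
\eqref{cayley}, $\la$ vanishes on the nonzero ideal $(x,\bh)$ of $R$. This
ideal is $\tau$--stable, because $\tau x=sx$. Hence $\la=0$.\qed

\section{Rigidity of the bracket}

In this section we prove Theorem~\ref{rigid}. We first compute the
invariant field $P$ at regular diagonal connections. In
Sects.~5.1--5.3 we fix $A=\C[t]/(t^k)$ and a regular $a\in H(R_A)$, and we
extend all scalars to $A$. Constant elements of $H$ stabilize $a$. Hence
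$P_a$ pairs $\bh$ only with $\bh$, and the root space of $\gamma$ only with
that of $-\gamma$.

\subsection{A functional equation}
Fix $j$, and use the notation of Sect.~\ref{miura}. On the coefficient of
$F$, the operator $\si_a$ acts by $Sv=T(a^{-\al}v)$. Thus
$S^{-1}v=a^\al\tau v$, and $S-1$ is bijective.

Let $u\in R_A$ be invertible, and put $x=\al^\vee(u)$ and
$Y=\tau(x)ax^{-1}$. Then $Y$ is regular, and $x^{-1}\cdot L(Y)$ lies in
$a\,U_-(R_A)$. Since $a$ is regular, induction on the height gives
$n\in U_-(R_A)$ such that
\[
L(Y)=(xn)\cdot a .
\]
Let $p$ be the $F$--component of $\log n^{-1}$, and let $p'=a^\al\tau p$.
Compare the $F$--components in $\tau(n)an^{-1}=x^{-1}\cdot L(Y)$, using
\eqref{Fcoord}. This gives
\begin{equation}\label{QQ}
d:=p'-p=u^2\,Y^{\vp^-}=a^{\vp^-}\,u\cdot\tau u .
\end{equation}

Fix $f\in R_A$ and $y\in\bh$, and put $\hat y=\al((T-1)y)\in R_A$. Let $\nu$
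and $\xi$ be the covectors of Lemma~\ref{covec} at $L(Y)$, with $w=-fd$.
By \eqref{QQ},
\[
Z\nu=(1-\theta)(fd\,\vp^+)+u^2\big(T(a^\al f)-f\big)E,\qquad Z\xi=(T-1)y .
\]
We transport $\nu$ and $\xi$ to the point $a$ by $\Ad(xn)^{-1}$. We have
$\Ad x^{-1}\nu=fE-fd\,\vp^+$, so the image of $\nu$ is
\[
fE-f(d\vp^++p\al)=fE-f(p'\vp^++p\vp^-)\pmod{\bu_-}.
\]
The image of $\xi$ lies in $y+\bu_-$. Applying $\si_a-1$ to it gives
$\Ad n^{-1}(T-1)y$, whose $F$--component is $p\hat y$. So the $F$--component
of the image of $\xi$ is $(S-1)^{-1}(p\hat y)$.

Introduce the following bilinear forms, which do not depend on $u$:
\begin{align*}
Q(f,v)&=P_a\big(fE,((S-1)^{-1}v)F\big),&
\kappa(w,y)&=\vr\big((1-\theta)(w\vp^+),(T-1)y\big),\\
V_0(w,y)&=P_a(w\vp^-,y)+\kappa(w,y),&
V_1(w,y)&=P_a(w\vp^+,y)-\kappa(w,y).
\end{align*}
By (iii), $P_{L(Y)}(\nu,\xi)+\vr(Z\nu,Z\xi)=0$. Since $P$ is gauge invariant,
this reads
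\[
Q(f,p\hat y)-V_0(fp,y)-V_1(fp',y)
=-\vr\big(u^2(T(a^\al f)-f)E,(T-1)y\big).
\]
The left hand side is a linear function of $p$. As $p\mapsto d=(S^{-1}-1)p$
is bijective, \eqref{QQ} shows that it is a linear function of
$u\cdot\tau u$. The right hand side is a linear function of $u^2$. By
Lemma~\ref{polar} both functions vanish identically. We obtain
\begin{equation}\label{FE}
Q(f,p\hat y)=V_0(fp,y)+V_1(fa^\al\tau p,y)
\qquad\text{for all } f,p\in R_A,\ y\in\bh .
\end{equation}

\subsection{Its solution}
Let $\zeta'=\tau\zeta-\zeta$, with $\zeta$ as in Sect.~2.1. For
$y_0=\zeta\al$, the element $\hat y_0=-2T\zeta'$ is invertible. Put
$Q_1(f,v)=Q(f,\zeta v)-Q(\zeta f,v)$. By \eqref{FE},
\[
Q_1(f,p\hat y)=V_1(\zeta'a^\al f\,\tau p,\,y).
\]
Taking $y=y_0$, we see that $Q_1(f,v)$ depends only on the product
$f\,\tau v$. Taking $p=1$, we conclude that there is a linear functional
$\mu$ with
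\[
V_1(w,y)=\mu(w\,\tau\hat y).
\]
Now put $Q_0(f,v)=Q(f,v)-\mu(fa^\al\tau v)$. Then \eqref{FE} becomes
$Q_0(f,p\hat y)=V_0(fp,y)$. The same argument gives a linear functional $\la$
with $Q_0(f,v)=\la(fv)$ and $V_0(w,y)=\la(w\hat y)$. Adding $V_0$ and $V_1$,
we get
\begin{equation}\label{cart}
P_a(w\al,y)=\la(w\hat y)+\mu(w\,\tau\hat y).
\end{equation}

For $y=w\al$ the left hand side vanishes, so
\[
(\la\circ T-\mu)(w\cdot\tau w)=(\la-\mu)(w^2).
\]
A second application of Lemma~\ref{polar} gives $\la\circ T=\mu=\la$. Thus
$\la$ is an $A$--valued trace. Formula \eqref{cart} and the formula
$Q(f,v)=\la(f(1+S^{-1})v)$ now give
\begin{equation}\label{agree}
P_a(w\al,y)=\la\big(w\,(T-\tau)\al(y)\big),\qquad
P_a(fE,vF)=\la\big(f\,(S-S^{-1})v\big).
\end{equation}
These are the values of $P^\la_a$ on the same pairs.

\subsection{Comparison of the roots}
The Weyl group acts by constant gauge transformations and preserves
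regularity, and every root is conjugate to a simple one. Let us return to a
fixed invariant form. By \eqref{agree}, for every root $\gamma$ there is a
trace $\la_\gamma$ such that $P_a$ agrees with $P_a^{\la_\gamma}$ on the pairs
$(w\gamma,y)$ and $(fe_\gamma,ve_{-\gamma})$.

If $(\gamma,\gamma')\ne0$, we can evaluate $P_a(w\gamma,v\gamma')$ using either
root. This shows that $\la_\gamma$ and $\la_{\gamma'}$ agree on the elements
$w\,(T-\tau)v$. These span $R_A$, because $\tau^2\ne1$. The root system is
irreducible, so all $\la_\gamma$ are equal to one trace $\la_a$, and
$P_a=P_a^{\la_a}$.

The trace $\la_a$ does not depend on $a$. Indeed, in the normalization
$(\al,\al)=2$ we have
\[
\kappa(w,v\al)=P_a(w\vp^+,v\al)-V_1(w,v\al)=\la_a\big(w\,(T+\tau-2)v\big).
\]
The left hand side involves only $\vr$, and the elements $w\,(T+\tau-2)v$
with $w,v\in R$ span $R$. So there is a single trace $\la$ on $R$ such that
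$P_a=P_a^\la$ for all $k$ and all regular $a\in H(R\otimes\C[t]/(t^k))$.

\subsection{End of the proof}
Let $L\in\GG$, and choose a constant regular $a_0\in H$. Since $R$ is a
finite product of fields and $G$ is simply connected, $\GG$ is generated by
root subgroups. So there is $L_t\in G(R[t])$ with $L_0=a_0$ and $L_1=L$.

Over $A=\C[t]/(t^k)$, the connection $L_t$ is gauge equivalent to some
$a\in H(R_A)$ with $a\equiv a_0$ modulo $t$. To see this, suppose that it is
diagonal modulo $t^i$. The gauge transformation $\exp(t^iX)$ changes the term
of order $i$ by $(\si_{a_0}^{-1}-1)X$. This operator is bijective on
$\bu\oplus\bu_-$, so the off-diagonal part of that term can be removed.

Such an $a$ is regular, because $t$ is nilpotent. Since $P-P^\la$ is gauge
invariant, it vanishes at $L_t$ modulo $t^k$. Thus, for $\xi,\xi'\in\bg$, the
polynomial $(P-P^\la)_{L_t}(\xi,\xi')\in\C[t]$ is divisible by every power of
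$t$. It is therefore zero, and setting $t=1$ proves
Theorem~\ref{rigid}.\qed

\begin{rem}
The assumption $N\ge3$ cannot be dropped. Consider $SL_2$ on the lattice
$\Z/2\Z$, and put
\[
m=L_1L_0,\qquad k=L_0+L_1^{-1}=L_0(1+m^{-1}).
\]
Then $\det k=2+\operatorname{tr}m$, and where $\det k\ne0$ the pair $(k,m)$
determines $L$. Gauge transformations act by $m\mapsto g_0mg_0^{-1}$,
$k\mapsto g_1kg_0^{-1}$. Let the entries of $k$ be Casimir functions, and give
the traceless part of $m$ the Lie--Poisson bracket. After multiplication by a
power of $\det k$, this is a nonzero regular gauge invariant Poisson
structure $\pi$. It satisfies (i) and (ii) with $\vr=0$.

On $\MM$ we have $k_{21}=0$. At a generic point of $\MM$, the
four-dimensional space $\DD_L$ is spanned by $dk_{11}$, $dk_{21}$, $dk_{22}$,
$dm_{21}$. So $\pi$ vanishes on $\DD_L\times\DD_L$, and (iii) holds. But
$\pi\ne\pi_{0,\la}$, since Theorem~\ref{rmat} would force $\la=0$. We have not
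decided whether Theorem~\ref{rigid} holds for $N=2$ in higher rank.\qed
\end{rem}

\section{The resonant case}

\subsection{The enlarged gauge group}
The obstruction can be seen explicitly on $\pi^\st$. The abelian Lie algebra
$\bh_0$ consists of the $x\in\bh$ with $\tau x=sx$, so its gauge action
preserves $\MM$. For $\nu\in\CC_L$, let $\ol\nu_0$ be the component of
$\ol\nu$ in $\bh_0$.

\begin{prop}\label{res}
For $L\in\MM$, $\nu\in\CC_L$ and $\xi\in\DD_L$,
\begin{equation}\label{anomaly}
\pi^\st_L(\nu,\xi)=\langle\ol\nu_0,\ol{Z\xi}\rangle .
\end{equation}
Hence the Hamiltonian field of a $\UU$--invariant function is tangent to
$\MM$ if and only if the restriction of the function to $\MM$ is
$\bh_0$--invariant. The subalgebra $\bh_0\oplus\bu$ is admissible, and
$\pi^\st$ can be reduced to the $(\bh_0\oplus\bu)$--invariant functions on
$\MM$.
\end{prop}

\begin{proof}
As in Sect.~4.2, the left hand side of \eqref{anomaly} equals
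\[
\tfrac12\big\langle K(\theta-1)\ol\nu+(1+\theta)\ol\nu,\ \ol{Z\xi}\big\rangle .
\]
The operator $K(\theta-1)+1+\theta$ is $0$ on $\bh_1$ and $2$ on $\bh_0$, which
proves \eqref{anomaly}. Its right hand side is the value of $\xi$ on the gauge
vector field of $\ol\nu_0$, and $\ol\nu_0$ is arbitrary. The annihilator of
$\bh_0\oplus\bu$ lies in $\bb$, and the restriction of $\vr^\st$ to
$\bb\times\bb$ is $\bb$--invariant. This gives admissibility. The reduction
procedure of \cite[Sect.~4.4]{FRS} now applies.
\end{proof}

\subsection{The reduced Poisson structure}
The Miura form of the reduced bracket, found in \cite[Sect.~4]{SS} in the
non-resonant case, remains valid.

\begin{prop}\label{free}
Let $\phi,\phi'$ be $(\bh_0\oplus\bu)$--invariant functions on $\MM$. Define
$y\in\bh$ by $\delta\phi(L(Y))=\langle y,Y^{-1}\delta Y\rangle$, and define $y'$
in the same way. Then $y,y'\in\bh_1$, and at the point $L(Y)$
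\[
\{\phi,\phi'\}=\Big\langle\frac{(1-T)(1-s)}{1-\theta}\,y,\ y'\Big\rangle .
\]
\end{prop}

\begin{proof}
Let $L=L(Y)$. An element of $\CC_L\cap\bb_-$ lies in $\bh$, and by
\eqref{Fcoord} it is killed by all simple roots. Counting ranks over $R$, we
get $\bg=\bb_-\oplus\CC_L$. So $d\phi$ is represented by a covector
$\xi\in\DD_L\cap\bb_-$, and its Cartan component is $y$. Then
$Z\xi\in\bb\cap\bb_-$, so $Z\xi=(T-1)y$. This element lies in $\bh_1$, by the
$\bh_0$--invariance. Since $T-1=s^{-1}-1$ is invertible on $\bh_0$, we get
$y\in\bh_1$. The bracket is given by the operator
\[
\tfrac12K(T-1)(\tau-1)+\tfrac12(\tau-T)=\frac{(1-T)(1-s)}{1-\theta}
\]
on $\bh_1$.
\end{proof}

\subsection{The lattice Virasoro algebra of even period}
Let $G=SL_2$, and let $N$ be even. In \cite[Sect.~6.1]{FRS} an $r$--matrix is
exhibited for which the constraints are of first class, although the
reduction is carried out there only for odd $N$. By Theorem~\ref{rmat}, this
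$r$--matrix does not satisfy (iii). For $N\ge4$, Corollary~\ref{main} shows
that no covariant Poisson structure at all gives a nonzero bracket on
$\MM/\UU$.

Here $\bh_0$ is one-dimensional. It generates the rescaling
$t_n\mapsto c^{(-1)^n}t_n$ of the coordinates $t_n=Y_n+Y_{n+1}^{-1}$ on
$\MM/\UU$, where $n$ now labels the sites. With $\mathsf A_n=Y_nY_{n+1}$, the
invariants include
\[
t_nt_{n+1}=(1+\mathsf A_n)(1+\mathsf A_{n+1}^{-1}),
\]
and the bracket of Proposition~\ref{free} gives
\[
\{\mathsf A_n,\mathsf A_m\}=(\delta_{n,m+1}-\delta_{n+1,m})\,\mathsf A_n\mathsf A_m .
\]
Up to sign, this is the realization of the Faddeev--Takhtajan--Volkov algebra
recalled in \cite[Sect.~6.2]{FRS}; see \cite{M} for its derivation from
twisted polygons. Thus this algebra comes from the Drinfeld--Sokolov
reduction for even $N$ as well, although the bracket of the $t_n$ themselves
does not.

\begin{thebibliography}{99}

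\bibitem{AKM} Alekseev, A., Kosmann-Schwarzbach, Y., Meinrenken, E.,
Quasi-Poisson manifolds, {\em Canad. J. Math.} {\bf 54} (2002), 3--29.

\bibitem{BD} Belavin, A.A., Drinfeld, V.G., Solutions of the classical
Yang--Baxter equation for simple Lie algebras, {\em Funct. Anal. Appl.}
{\bf 16} (1982), 159--180.

\bibitem{CS} Choi, D.J., Suh, U.R., Poisson structures of deformed
$W$--algebras and classical $W$--algebras in type $A$, arXiv:2606.21150.

\bibitem{DS} Drinfeld, V.G., Sokolov, V.V., Lie algebras and equations of
Korteweg--de Vries type, {\em J. Sov. Math.} {\bf 30} (1985), 1975--2036.

\bibitem{FL} Francone, L., Leclerc, B., An introduction to $(G,c)$--bands,
arXiv:2508.19066.

\bibitem{FKSZ} Frenkel, E., Koroteev, P., Sage, D.S., Zeitlin, A.M.,
$q$--Opers, $QQ$--systems, and Bethe Ansatz, arXiv:2002.07344.

\bibitem{FR} Frenkel, E., Reshetikhin, N., Quantum affine algebras and
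deformations of the Virasoro and $\mathcal W$--algebras, {\em Comm. Math.
Phys.} {\bf 178} (1996), 237--264.

\bibitem{FRS} Frenkel, E., Reshetikhin, N., Semenov-Tian-Shansky, M.A.,
Drinfeld--Sokolov reduction for difference operators and deformations of
$\mathcal W$--algebras I. The case of Virasoro algebra, {\em Comm. Math.
Phys.} {\bf 192} (1998), 605--629; q-alg/9704011.

\bibitem{HL} He, X., Lusztig, G., A generalization of Steinberg's
cross-section, {\em J. Amer. Math. Soc.} {\bf 25} (2012), 739--757.

\bibitem{IM} Izosimov, A., Mar\'{\i} Beffa, G., What is a lattice
$W$--algebra?, arXiv:2206.14757.

\bibitem{M} Marshall, I., Poisson reduction of the space of polygons,
arXiv:1007.1952.

\bibitem{STS} Semenov-Tian-Shansky, M.A., Dressing transformations and
Poisson group actions, {\em Publ. RIMS} {\bf 21} (1985), 1237--1260.

\bibitem{SS} Semenov-Tian-Shansky, M.A., Sevostyanov, A.V.,
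Drinfeld--Sokolov reduction for difference operators and deformations of
$\mathcal W$--algebras II. General semisimple case, {\em Comm. Math. Phys.}
{\bf 192} (1998), 631--647; q-alg/9702016.

\bibitem{Z} Zeitlin, A.M., The $q$--Miura transformation and fundamental
$q$--characters, arXiv:2611.40362.

\end{thebibliography}

\end{document}
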